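\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Scheduling on Multiple Machines without Quasi-uniform Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the general scheduling problem, $n$ jobs available at time $0$ must be run on $m$ identical machines, with preemption and migration, and each job pays its own non-decreasing function of its completion time. Bansal and Batra gave an $O(1)$ approximation for minimizing the total payment. Their proof passes through geometric set multi-cover, and rests on the quasi-uniform sampling theorem for objects of low union complexity.

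\medskip

We give a short elementary proof, with a deterministic algorithm of ratio $252$. As in their work, the task is to cover demands on a line by trapezoids. We round the sloping sides of the trapezoids by coloring a sorted list and keeping the cheapest color, and we round the flat tops by local ratio. Both arguments are given in full. The only results used without proof are the standard facts about maximum flows and the ellipsoid method.
\end{abstract}

\section{Introduction}
An instance of the General Scheduling Problem (GSP) consists of $m$ identical machines and $n$ jobs, all available at time $0$. Job $j$ needs $p_j$ units of processing, and pays $f_j(C_j)$ if it completes at time $C_j$, where $f_j$ is any non-negative, non-decreasing function. A job may be interrupted and resumed on any machine, but it cannot run on two machines at once. We seek a schedule that minimizes $\sum_j f_j(C_j)$. Weighted tardiness, the weight of late jobs and hard deadlines are all special cases.

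On one machine the problem has a short solution. Bansal and Pruhs~\cite{BP14} reduced it to covering demands on a line by intervals of constant capacity, for which Bar-Noy et al.~\cite{BBFNS01} had given a local ratio algorithm. Cheung et al.~\cite{CMSV17} then obtained a $(4+\epsilon)$ approximation by working with the jobs directly.

On several machines, Moseley~\cite{Moseley19} gave an $O(\log\log nP)$ approximation, where $P$ is the ratio of the largest job size to the smallest, and Bansal and Batra~\cite{BB21} improved this to $O(1)$. The capacity of an interval now varies along its length. Bansal and Batra deal with this by lifting the instance to a multi-cover problem in the plane, and bounding the union complexity of the lifted objects with Davenport--Schinzel sequences. They then invoke quasi-uniform sampling, as introduced by Varadarajan~\cite{Var10}, sharpened by Chan et al.~\cite{CGKS12} and extended to multi-cover by Bansal and Pruhs~\cite{BP16}. That theorem does the actual rounding, and it is the deepest part of the argument. We know of no other proof of the $O(1)$ bound.

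\subsection{Our Results}
We prove the theorem of Bansal and Batra without lifting, union complexity or sampling.

\begin{theorem}\label{thm:main}
GSP on any number of identical machines, with preemption, migration and a common release time, has a deterministic polynomial time $252$-approximation.
\end{theorem}

We have not tried to optimize the constant. The proof goes through the following covering problem. There is a finite set $B$ of points with demands $d(b)\ge 0$, and a finite set $Z$ of items. Item $z$ has a cost $w_z\ge0$ and a \emph{profile} $h_z\colon B\to\mathbb{Q}_{\ge0}$. Write $h_S(b)=\sum_{z\in S}h_z(b)$. A set $S\subseteq Z$ is a \emph{cover} if $h_S(b)\ge d(b)$ for all $b$, and we want a cover of minimum cost.

For points on a line, and with $u^+=\max(u,0)$, we distinguish three types of profile.
\begin{itemize}
\item A \emph{plateau} is constant on an interval and $0$ elsewhere.
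\item A \emph{falling ramp} with parameters $a,e$ equals $(e-b)^+$ for $b\ge a$, and $0$ for $b<a$.
\item A \emph{rising ramp} is the mirror image of a falling ramp.
\end{itemize}
In the \emph{trapezoid-cover problem}, each profile is given as the pointwise maximum of three \emph{parts}, one of each type. Parts may be zero, so this includes the TRC problem of~\cite{BB21}. Theorem~\ref{thm:main} is the combination of the next two statements.

\begin{theorem}\label{thm:redn}
An $\alpha$-approximation for trapezoid-cover yields a $4\alpha$-approximation for GSP.
\end{theorem}

\begin{theorem}\label{thm:cover}
Trapezoid-cover has a deterministic polynomial time $63$-approximation.
\end{theorem}

The reduction in Theorem~\ref{thm:redn} is due to Bansal and Batra, and we reprove it for completeness. Our contribution is the proof of Theorem~\ref{thm:cover}. After solving an LP, we assign each point to the type of part that covers it best, and round the three types separately.

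\paragraph{Rounding ramps.}
Two falling ramps never cross once both have started. So if we sweep the line from left to right and keep the started ramps sorted by height, the list changes only by insertions. Asinowski et al.~\cite{Asi13}, in their study of bottomless rectangles, showed how to color such a list with $k$ colors so that at all times any $3k-2$ consecutive entries contain every color. We apply their procedure to a list in which the number of copies of a ramp is proportional to its LP value. Since the list is sorted, every color receives a fair share of the capacity at every point, and so every color is a cover. The cheapest one costs no more than the fractional solution.

The link between decomposing a cover and finding a cheap one is known (see~\cite{Var10}). The new observation is that this one coloring handles all capacity scales of the ramps at once.

\paragraph{Rounding plateaus.}
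Plateaus are the objects that already occur on one machine, and for them we use the algorithm of Bar-Noy et al.~\cite{BBFNS01}. We need its guarantee relative to an LP solution. That it has such a guarantee is also known~\cite{BR05,CMSV17}, and we give a direct proof.

\subsection{Preliminaries}\label{sec:prel}
We use the same model as~\cite{BB21}: the $p_j$ are positive integers and time is divided into unit slots. Each $f_j$ can be evaluated at any integer, and returns $\infty$ or a rational of polynomial bit length. In a covering instance we scale the data so that costs, demands and profile values are integers, and we assume that a cover exists. We write $w(S)=\sum_{z\in S}w_z$ and $w\cdot y=\sum_z w_zy_z$.

\paragraph{Knapsack-cover inequalities.}
For $A\subseteq Z$, let $d_A(b)=(d(b)-h_A(b))^+$ be the demand that $A$ leaves unmet. The items of a cover that lie outside $A$ must supply $d_A(b)$, and they still do so if each contribution is capped at $d_A(b)$. Thus the indicator vector $x$ of any cover satisfies the inequalities of Carr et al.~\cite{CFLP00},
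\begin{equation}\label{eq:kc}
\sum_{z\notin A}x_z\min\bigl(h_z(b),d_A(b)\bigr)\ \ge\ d_A(b)\qquad\text{for all } A\subseteq Z,\ b\in B.
\end{equation}
We use them, in the standard way, to obtain a fractional solution with slack.

\begin{definition}
A vector $y\in[0,1]^Z$ is a \emph{$\beta$-cover} if $\sum_z y_z\min(h_z(b),d(b))\ge\beta\, d(b)$ for every point $b$.
\end{definition}

\begin{lemma}[after \cite{CFLP00}]\label{lem:kc}
Fix an integer $\beta\ge1$. In any covering instance, we can find in polynomial time a set $A\subseteq Z$ and a $\beta$-cover $y$ of the demands $d_A$ by the items $Z\setminus A$, such that $w(A)+w\cdot y\le\beta\cdot\OPT$.
\end{lemma}
\begin{proof}
It suffices to find $x\in[0,1]^Z$ with $w\cdot x\le\OPT$ that satisfies \eqref{eq:kc} for the single set $A(x)=\{z:x_z\ge1/\beta\}$. We can then take $A=A(x)$ and $y_z=\beta x_z$ for $z\notin A$.

Given a separation oracle for a polytope whose inequalities have polynomial bit length, the ellipsoid method finds a point of the polytope, or reports that it is empty, in polynomial time~\cite[Section 6.4]{GLS88}. For an integer $\Lambda$, run it on the polytope defined by $x\in[0,1]^Z$, $w\cdot x\le\Lambda$ and all of \eqref{eq:kc}. At a query point $x$, test the first two conditions and the $|B|$ inequalities for $A(x)$. If one fails, return it as the separating inequality. If none fails, stop with $x$. For $\Lambda\ge\OPT$ the polytope is non-empty, so the run produces a point that passes the test. Binary search on $\Lambda$ therefore finds such a point with $w\cdot x\le\OPT$.
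\end{proof}

\subsection{Organization and Overview}
Section~\ref{sec:gsp} proves Theorem~\ref{thm:redn}, using a feasibility test that is proved in Appendix~\ref{app:flow}. Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}, with ramps in Section~\ref{sec:ramps} and plateaus in Section~\ref{sec:plateaus}. Section~\ref{sec:lift} is not needed for Theorem~\ref{thm:main}. It gives a short proof of the general lifting theorem of~\cite{BB21}, with the factor $9$ reduced to $2$.

\section{From GSP to trapezoids}\label{sec:gsp}
Let $V=\sum_jp_j$. Slots in which all machines are idle can be deleted, so some optimal schedule ends by time $V$. We may assume that its cost is finite, and that $f_j(0)=0$. After scaling, every finite non-zero value of every $f_j$ lies in $[1,2^L]$, for an integer $L\ge1$ polynomial in the input size.

We will choose a deadline for each job, and rely on the following form of Moseley's criterion.

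\begin{lemma}[\cite{Moseley19}]\label{lem:feas}
Let $c_1,\dots,c_n\ge0$ be integers. If some schedule completes each job $j$ by time $c_j$, then for all $b\ge0$,
\begin{equation}\label{eq:feas}
\sum_j\min\bigl(p_j,(c_j-b)^+\bigr)\ \ge\ V-mb .
\end{equation}
Conversely, if \eqref{eq:feas} holds for all $b\in\{0,c_1,\dots,c_n\}$, such a schedule exists and can be found in polynomial time.
\end{lemma}

\paragraph{The covering instance.}
Put $\omega_0=0$ and $\omega_i=2^i$ for $1\le i\le L$. For $0\le i\le L$, let $c_{j,i}$ be the largest integer $t\le V$ with $f_j(t)\le\omega_i$, found by binary search. Put $c_{j,-1}=0$. The points are $0$ and all the $c_{j,i}$, with demands $d(b)=(V-mb)^+$. For each job $j$ and each $0\le i\le L$ there is an item $(j,i)$ of cost $\omega_i$. Its profile is the length of an overlap,
\[
h_{j,i}(b)=\bigl|\,[b,b+p_j]\cap[c_{j,i-1},c_{j,i}]\,\bigr| .
\]
This instance has polynomial size, and for $b\ge0$ the profiles of a job add up to
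\begin{equation}\label{eq:sum}
\sum_{\ell=0}^{i}h_{j,\ell}(b)=\bigl|\,[b,b+p_j]\cap[0,c_{j,i}]\,\bigr|=\min\bigl(p_j,(c_{j,i}-b)^+\bigr).
\end{equation}
To see the shape of a profile, set $s=c_{j,i-1}-p_j$, $e=c_{j,i}$ and $H=\min(p_j,c_{j,i}-c_{j,i-1})$. Then $h_{j,i}(b)=\min(b-s,H,e-b)^+$ and $e-s\ge2H$. So $h_{j,i}$ is the maximum of the rising ramp $(b-s)^+$ on $b\le s+H$, the plateau of height $H$ on $[s+H,e-H]$, and the falling ramp $(e-b)^+$ on $b\ge e-H$.

\begin{proof}[Proof of Theorem~\ref{thm:redn}]
Take an optimal schedule with completion times $C_j\le V$. For each $j$, let $i$ be the least index with $f_j(C_j)\le\omega_i$, and select the items $(j,0),\dots,(j,i)$. As $C_j\le c_{j,i}$, Lemma~\ref{lem:feas} and \eqref{eq:sum} show that the selected items form a cover. The items of job $j$ cost nothing if $i=0$. Otherwise $f_j(C_j)\ge2^{i-1}$, and they cost less than $2^{i+1}\le4f_j(C_j)$. So some cover costs at most $4$ times the optimal schedule.

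Now take any cover $S$, and add to it the free items $(j,0)$. For each $j$, let $i$ be the largest index with $(j,i)\in S$, and set $c_j=c_{j,i}$. By \eqref{eq:sum}, these deadlines satisfy \eqref{eq:feas} at every point of the instance, and in particular at $0,c_1,\dots,c_n$. Lemma~\ref{lem:feas} gives a schedule in which job $j$ pays at most $f_j(c_{j,i})\le\omega_i$. Its total cost is at most $w(S)$.
\end{proof}

\section{Covering by trapezoids}\label{sec:cover}
All the rounding is contained in one lemma.

\begin{lemma}\label{lem:round}
Suppose the profiles are all falling ramps, all rising ramps, or all plateaus. Given a $7$-cover $y$, we can find in polynomial time a cover of cost at most $w\cdot y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Obtain $A$ and $y$ from Lemma~\ref{lem:kc} with $\beta=21$. A profile is the maximum of its three parts, so $\min(h_z(b),d_A(b))$ is at most the sum of the same expression over the parts. Hence at each point $b$, the parts of some one type satisfy the $7$-cover inequality for the demand $d_A(b)$. Assign $b$ to such a type.

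For each type, apply Lemma~\ref{lem:round} to the points assigned to it, with demands $d_A$, giving each item of $Z\setminus A$ its part of that type as its profile. This yields three sets $S_1,S_2,S_3\subseteq Z\setminus A$. No part exceeds the original profile, so $A\cup S_1\cup S_2\cup S_3$ is a cover. Its cost is at most $w(A)+3\,w\cdot y\le63\cdot\OPT$.
\end{proof}

It remains to prove Lemma~\ref{lem:round}.

\subsection{Ramps}\label{sec:ramps}
By reflecting the line, we may assume that the ramps are falling. Let item $z$ have parameters $a_z,e_z$. Put $k=|Z|$, and make $\lfloor ky_z\rfloor\le k$ copies of each item $z$.

\paragraph{The sweep.}
We maintain a list of copies in non-increasing order of $e_z$. Ties are broken by a fixed order on $Z$, so the copies of an item are adjacent. Entries are never removed, and each is either uncolored or has a permanent color in $\{1,\dots,k\}$. Starting from the empty list, process the points $b$ from left to right as follows.
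\begin{enumerate}
\item Insert, uncolored, the copies of all items with $a_z\le b$ that are not yet in the list.
\item While some $3k$ consecutive entries miss some color $i$, give color $i$ to an uncolored entry among the middle $k$ of them.
\end{enumerate}

\begin{claim}[after \cite{Asi13}]\label{cl:color}
Step 2 can always be carried out, and entries of the same color are always at least $k$ positions apart.
\end{claim}
\begin{proof}
Insertions only move entries further apart. Suppose the spacing holds before an iteration of Step 2. The middle $k$ entries then repeat no color and avoid color $i$, so one of them is uncolored. The $k$ entries on either side of it also avoid color $i$, so coloring it preserves the spacing.
\end{proof}

Each iteration colors a new copy, so there are at most $k^2$ iterations. Let $S_i$ be the set of items that have a copy of color $i$ at the end. Since
\[
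\sum_{i=1}^k w(S_i)\le\sum_z\lfloor ky_z\rfloor w_z\le k\,(w\cdot y),
\]
the cheapest $S_i$ costs at most $w\cdot y$. We output this set, which is justified by the next claim.

\begin{claim}
Every $S_i$ is a cover.
\end{claim}
\begin{proof}
Fix a point $b$, let $D=d(b)$, and consider the list just after $b$ is processed. Let $v_q=\min(h_z(b),D)$, where $z$ is the item at position $q$, and let $v_q=0$ beyond the end of the list. Items in the list have $h_z(b)=(e_z-b)^+$, so $D\ge v_1\ge v_2\ge\cdots$. Items with $a_z>b$ have $h_z(b)=0$. As $y$ is a $7$-cover and there are $k$ items,
\[
\sum_q v_q=\sum_z\lfloor ky_z\rfloor\min(h_z(b),D)\ \ge\ 7kD-kD\ =\ 6kD .
\]
Cut the list into blocks of $3k$ positions. By Step 2, the $r$-th block, if it is full, has an entry of color $i$, and the value of this entry is at least $v_{3kr}$. These entries belong to different items, by Claim~\ref{cl:color}, because an item occupies at most $k$ adjacent positions. Finally, $v_{3kr}$ is at least the average of the next $3k$ values. Therefore
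\[
h_{S_i}(b)\ \ge\ \sum_{r\ge1}v_{3kr}\ \ge\ \frac1{3k}\sum_{q>3k}v_q\ \ge\ \frac{6kD-3kD}{3k}\ =\ D. \qedhere
\]
\end{proof}

\subsection{Plateaus}\label{sec:plateaus}
We follow~\cite{BBFNS01}, and use induction on the number of items of positive cost. Let $F$ be the set of items of cost $0$. If $F$ is a cover, output it. This includes the base case $F=Z$, since the existence of $y$ shows that $Z$ is a cover.

Otherwise, let $t$ be a point with the largest deficit $\Delta=d(t)-h_F(t)>0$. Define auxiliary costs
\[
g_z=\min(h_z(t),\Delta)\quad\text{for } z\notin F,\qquad g_z=0\quad\text{for } z\in F .
\]
The items of $F$ contribute at most $h_F(t)<d(t)$ to the $7$-cover inequality at $t$. Since $\Delta\le d(t)$, we get
\begin{equation}\label{eq:gy}
g\cdot y\ \ge\ \frac{\Delta}{d(t)}\sum_{z\notin F}y_z\min\bigl(h_z(t),d(t)\bigr)\ \ge\ 6\Delta .
\end{equation}

\begin{claim}\label{cl:min}
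If $S\supseteq F$ is a cover from which no item outside $F$ can be dropped, then $g(S)\le4\Delta$.
\end{claim}
\begin{proof}
Each $z\in S$ with $g_z>0$ has a \emph{witness}, a point $b_z$ whose demand is not met by $S\setminus\{z\}$. The interval of $z$ contains both $t$ and $b_z$. Let $R$ consist of those $z$ with $b_z\ge t$. If $R$ is non-empty, let $u\in R$ have the leftmost witness. The interval of every $z\in R$ contains $b_u$, so $h_z(b_u)=h_z(t)\ge g_z$. As $R\setminus\{u\}$ and $F$ are disjoint subsets of $S\setminus\{u\}$,
\[
g(R\setminus\{u\})\ \le\ h_{R\setminus\{u\}}(b_u)\ <\ d(b_u)-h_F(b_u)\ \le\ \Delta .
\]
With $g_u\le\Delta$ this gives $g(R)\le2\Delta$. The items with $b_z<t$ are handled symmetrically.
\end{proof}

By \eqref{eq:gy}, $g\ne0$. Let $\epsilon$ be the largest number for which $w'=w-\epsilon g$ is non-negative. Then $w'$ vanishes on $F$ and on at least one more item, so induction gives a cover $S$ with $w'(S)\le w'\cdot y$. Add $F$ to $S$, and then drop items outside $F$ for as long as $S$ remains a cover. This does not increase $w'(S)$. By Claim~\ref{cl:min} and \eqref{eq:gy},
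\[
w(S)=w'(S)+\epsilon\,g(S)\ \le\ w'\cdot y+\epsilon\,(g\cdot y)=w\cdot y .
\]
The recursion has at most $|Z|$ levels, and each multiplies the common denominator of the costs by one of the integers $g_z$, so it runs in polynomial time. This completes the proof of Lemma~\ref{lem:round}, and with it that of Theorem~\ref{thm:main}. \qed

\subsection{Arbitrary profiles}\label{sec:lift}
For their applications beyond scheduling, Bansal and Batra show that covering with arbitrary profiles reduces to uncapacitated multi-cover by the regions under the profiles, at a loss of a factor $9$. Their construction places requirements at dyadic heights. Placing them at all heights shortens the proof and improves the factor.

\begin{theorem}
From any covering instance we can construct in polynomial time a multi-cover instance whose elements are pairs $(b,\tau)$ with $\tau>0$, and whose sets are items, where $z$ contains $(b,\tau)$ iff $\tau\le h_z(b)$. A solution to it that costs at most $\gamma\ge1$ times the value of its standard LP relaxation yields a $2\gamma$-approximate cover.
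\end{theorem}
\begin{proof}
Obtain $A$ and $y$ from Lemma~\ref{lem:kc} with $\beta=2$. For $0<\tau\le d_A(b)$, let $Q(b,\tau)=\{z\notin A:h_z(b)\ge\tau\}$, and require $\lfloor y(Q(b,\tau))\rfloor$ distinct items from this set. Every non-empty set of this form already occurs with $\tau=\min(h_z(b),d_A(b))$ for some $z$, so $|B||Z|$ elements suffice. The vector $y$ is feasible for the LP relaxation, so we are given a solution $S\subseteq Z\setminus A$ with $w(S)\le\gamma\,(w\cdot y)$. For each $b$, with $D=d_A(b)$,
\[
h_S(b)\ge\int_0^D|S\cap Q(b,\tau)|\,d\tau\ge\int_0^D\bigl(y(Q(b,\tau))-1\bigr)\,d\tau=\sum_{z\notin A}y_z\min(h_z(b),D)-D\ge D .
\]
So $A\cup S$ is a cover, and it costs at most $w(A)+\gamma\,(w\cdot y)\le2\gamma\cdot\OPT$.
\end{proof}

\appendix
\section{Feasibility of Deadlines}\label{app:flow}
We prove Lemma~\ref{lem:feas}, using Horn's flow network~\cite{Horn74} and McNaughton's wrap-around rule~\cite{McN59}.

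\begin{proof}[Proof of Lemma~\ref{lem:feas}]
A schedule does at most $mb$ work before time $b$. If it meets the deadlines, it does at most $\min(p_j,(c_j-b)^+)$ work on job $j$ after time $b$. This gives \eqref{eq:feas}.

For the converse, cut $[0,\max_jc_j]$ at the deadlines into at most $n$ intervals. On each of them the left side of \eqref{eq:feas} is concave in $b$ and the right side is linear. So \eqref{eq:feas}, which holds at the endpoints, holds throughout $[0,\max_jc_j]$.

Form a network with an arc of capacity $p_j$ from the source to each job $j$, an arc of capacity $|I|$ from $j$ to each interval $I\subseteq[0,c_j]$, and an arc of capacity $m|I|$ from each interval $I$ to the sink. Consider any cut. Let $T$ be the union of the intervals on its source side, and let $b$ be the total length of $T$. The arcs into the sink contribute $mb$. Job $j$ contributes $p_j$ if it is on the sink side, and $|[0,c_j]\setminus T|\ge(c_j-b)^+$ otherwise. By \eqref{eq:feas}, the cut has capacity at least $V$.

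Hence there is an integral flow of value $V$, which we can compute in polynomial time. It specifies how much of each job to run in each interval $I$. Lay these amounts end to end, and cut the result into at most $m$ segments of length at most $|I|$, filling one machine after another. No amount exceeds $|I|$, so a job that is split between two machines does not run on both at once.
\end{proof}

\end{document}
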